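\documentclass{amsart}

\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Cx{\mathbb C\langle x\rangle}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\sln{\mathfrak{sl}_n}
\DeclareMathOperator{\tr}{tr}
\newcommand{\df}[1]{{\bf #1}}

\begin{document}
\title{The Range of a Free Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a nonconstant complex polynomial in $g$ freely non-commuting
variables. For each $n$, evaluation of $p$ maps $g$-tuples of $n\times n$
matrices to $n\times n$ matrices. If $p=\varphi(q)$, where $\varphi$ is a
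polynomial in one variable and $q$ is a sum of commutators, then the range of
this map lies in a hypersurface. We prove that every other $p$ has Zariski
dense range for all large $n$. Moreover, for every $p$ of degree $d$ the range
has codimension at most one once $n\ge 14d$. For these $n$, the range of a
multilinear polynomial is dense either in the traceless matrices or in all
matrices, so the L'vov--Kaplansky conjecture holds up to closure.
\end{abstract}

\maketitle

\section{Introduction}
Write $\Cx$ for the free algebra over $\C$ on the variables
$x=(x_1,\dots,x_g)$. Its elements, the \df{free polynomials}, are the finite
linear combinations
\[
 p=\sum p_w w
\]
of words in $x$. The \df{degree} of $p$ is the greatest length of a word that
occurs, and the terms of that length make up the \df{leading form} of $p$.
If each word that occurs contains every variable exactly once, then $p$ is
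\df{multilinear}.

Let $M_n$ be the space of complex $n\times n$ matrices and $\sln$ the subspace
of matrices of trace zero. The \df{range} of $p$ in size $n$ is
\[
 \cR_p(n)=\{p(X): X\in M_n^g\}.
\]
Closure, density and genericity refer to the Zariski topology. Since
$\cR_p(n)$ is constructible, it contains a dense open subset of its closure.

A polynomial $q$ is a \df{sum of commutators} if
\[
 q=\sum (u_jv_j-v_ju_j)
\]
for some $u_j,v_j\in\Cx$. In this case $\cR_q(n)\subset\sln$. Call $p$
\df{exceptional} if
\begin{equation}\label{eq:exc}
 p=\varphi(q)
\end{equation}
for a sum of commutators $q$ and some $\varphi\in\C[t]$. The range of such a
$p$ is contained in $\varphi(\sln)$ and so is never dense. Our main result is
that, in large sizes, nothing else restricts the closure of the range.

\begin{theorem}\label{thm:main}
Suppose $p\in\Cx$ has degree $d\ge 1$.
\begin{enumerate}[(i)]
\item If $p$ has the form \eqref{eq:exc} and $n\ge 14d$, then $\cR_p(n)$ is
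dense in $\varphi(\sln)$.
\item If $p$ is not exceptional, then $\cR_p(n)$ is dense in $M_n$ for all
sufficiently large $n$. Here $n\ge 14d$ suffices unless the leading form of
$p$ is $h^k$, with $k\ge2$ and $h$ a sum of commutators. In particular, it
suffices if $p$ is homogeneous.
\end{enumerate}
In every case, the closure of $\cR_p(n)$ has codimension at most one in $M_n$
for all $n\ge 14d$.
\end{theorem}

\begin{remark}
The bound has the right order of growth, since by the Amitsur--Levitzki
theorem there is a multilinear polynomial of degree $2n$ vanishing on $M_n$.
\end{remark}

\subsection{Related results and remarks}
Theorem \ref{thm:main} is an analog, for the free algebra, of Borel's theorem
\cite{Bo} that a nontrivial group word has dense range on a connected
semisimple algebraic group. The problem of finding such analogs for
associative and Lie algebras is discussed in \cite{BGKP,KKP}. For
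$\mathrm{SL}_n$, Borel argues by induction on $n$, starting from the fact that
$\mathrm{SL}_2$ satisfies no law. Bandman, Gordeev, Kunyavski\u{\i} and
Plotkin \cite{BGKP} proved density for those Lie polynomials which are not
identities of $\mathfrak{sl}_2$. A general free polynomial can vanish in all
small sizes, and then the induction has nowhere to start.

The L'vov--Kaplansky conjecture asserts that the range of a multilinear
polynomial is a vector space. See \cite{KMRY} for a survey, including the
results for small sizes and small degrees and the use of weighted cyclic
shifts, which also appear below. Vitas \cite{Vi} showed that each traceless
matrix becomes a value of a given nonzero multilinear polynomial after it is
bordered by enough zeros. For arbitrary polynomials, the strongest result we
know of is due to Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV}, following
\cite{BS}. They prove, even for rational functions, that for large $n$ some
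value has $n$ distinct nonzero eigenvalues. They deduce that every traceless
matrix is a difference of two values, and that every nonscalar invertible
matrix is a product of two values of a nonconstant polynomial. Theorem
\ref{thm:main} says that the $n$ eigenvalues satisfy at most one equation and
determines when they satisfy one. It has the following consequences.

\begin{theorem}\label{thm:cons}
Suppose $p$ has degree $d\ge1$ and $n\ge 14d$.
\begin{enumerate}[(i)]
\item If $p$ is multilinear, then the closure of $\cR_p(n)$ is $\sln$ or $M_n$.
\item If $p$ is a Lie polynomial, then $p(\sln^g)$ is dense in $\sln$.
\item If $p$ is a sum of commutators, then $\cR_p(n)+\cR_p(n)=\sln$.
\item If $p$ is not exceptional and $n$ is as in Theorem \ref{thm:main}(ii),
then every matrix in $M_n$ is a sum of two values of $p$, and every invertible
one is a product of two values of $p$.
\end{enumerate}
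\end{theorem}

We do not prove that the range of a multilinear polynomial is closed. Thus the
L'vov--Kaplansky conjecture itself is not settled here.

The method is adapted from the work of Balasubramanian and McCullough
\cite{BM} on quasi-convex free polynomials, which builds on \cite{DHM}. There
a hypothesis on level sets becomes, through a Schur complement at an
eigenvector of $p(X)$, a constraint on a Hessian. The constraint is then
tested at a direct sum for which the terms making up the Hessian are linearly
independent. In \cite{BM} the constraint is an inequality coming from
convexity. Here it is a linear dependence, which must hold if a relation among
the eigenvalues of $p(X)$ persists near a direct sum $X\oplus Y$.

\subsection{Reader's guide}
Section \ref{sec:comm} contains the algebraic preliminaries. Section
\ref{sec:hess} gives formulas for first derivatives and for the Hessian at a
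direct sum. The summands to be used are constructed in Section
\ref{sec:cycles}, and Section \ref{sec:indep} establishes the statements
involving the bound $14d$. The remaining case is treated in Section
\ref{sec:lower}, which ends with the proofs of Theorems \ref{thm:main} and
\ref{thm:cons}.

%--------------------------

\section{The Defect and Sums of Commutators}\label{sec:comm}
Let $\cW_p(n)$ be the closure of the set of characteristic polynomials of the
matrices in $\cR_p(n)$. It is an irreducible subvariety of the space of monic
polynomials of degree $n$. Its codimension $\delta_p(n)$ is the \df{defect} of
$p$. By Newton's identities, $n-\delta_p(n)$ is the maximal rank of the
Jacobian of the functions
\[
 \tr p(X),\ \tr p(X)^2,\ \dots,\ \tr p(X)^n
\]
on $M_n^g$.

Two classical facts will be used together \cite{R}. The algebra $M_n$
satisfies no polynomial identity of degree less than $2n$; and, by Amitsur's
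theorem, the ring of central quotients of the algebra of generic $n\times n$
matrices is a division algebra. Hence
\begin{equation}\label{eq:amitsur}
 f\ne0,\quad \deg f<2n \quad\Longrightarrow\quad
 \det f\not\equiv0 \text{ on } M_n^g .
\end{equation}

\begin{lemma}\label{lem:defect}
Suppose $p$ has degree $d\ge1$ and leading form $p_0$.
\begin{enumerate}[(i)]
\item If $\varphi\in\C[t]$ is nonconstant, then
$\delta_{\varphi(p)}(n)=\delta_p(n)$.
\item If some value of $p$ has $n$ distinct eigenvalues, then the closure of
$\cR_p(n)$ has codimension $\delta_p(n)$ in $M_n$.
\item $\delta_p(n)\le\delta_{p_0}(n)$. If some value of $p_0$ has $n$ distinct
eigenvalues, then so does some value of $p$.
\item If $2n\ge d$, then $\delta_p(n+1)\le\delta_p(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\varphi$ to the roots of a monic polynomial is a polynomial map with
finite fibers, which gives (i). The range is invariant under similarity, and
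the matrices with a given square free characteristic polynomial form one
similarity class of dimension $n^2-n$, which gives (ii). For (iii), let $\tau$
tend to $0$ in $\tau^dp(X/\tau)$. A Jacobian minor or a discriminant which is
nonzero at $\tau=0$ is nonzero for small $\tau$.

Item (iv) is Borel's induction step. The tuples $X\oplus0$ show that
$\cW_p(n+1)$ contains $(t-p(0))\cW_p(n)$. This subvariety lies in the
hyperplane of polynomials vanishing at $p(0)$, and by \eqref{eq:amitsur} the
irreducible variety $\cW_p(n+1)$ does not. Hence
$\dim\cW_p(n+1)>\dim\cW_p(n)$.
\end{proof}

\subsection{Homogeneous polynomials}
Let $V^j$ be the space of homogeneous polynomials of degree $j$, and let $R$
be the linear map on $V^j$ which moves the last letter of a word to the front.
The sums of commutators in $V^j$ form the range of $I-R$. Thus $q\in V^j$ is a
sum of commutators if and only if
\begin{equation}\label{eq:cyc}
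 q+Rq+\dots+R^{j-1}q=0 .
\end{equation}

Call a nonzero homogeneous $h$ of positive degree \df{unbordered} if there are
no homogeneous $u,u',v$ of positive degree with $h=uv=vu'$. Modulo scalars,
the nonzero homogeneous polynomials form a free monoid \cite{C}. In a free
monoid, a nonempty word which is not a proper power has an unbordered cyclic
conjugate, namely its Lyndon conjugate \cite{L}. Consequently each nonconstant
homogeneous polynomial can be written as
\begin{equation}\label{eq:root}
 (uv)^k,\qquad \text{with } h=vu \text{ unbordered.}
\end{equation}
The values of $(uv)^k$ and $h^k$ at any tuple have the same characteristic
polynomial.

We need one substantial result about a single homogeneous polynomial.

\begin{theorem}[Gerasimov \cite{G}; see also \cite{Be}]\label{thm:ger}
If $h\in V^m$ and $N\ge m$, then the subspaces $V^shV^{N-m-s}$,
$0\le s\le N-m$, generate a distributive lattice of subspaces of $V^N$.
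\end{theorem}

\begin{lemma}\label{lem:square}
Suppose $h\in V^m$ is unbordered, and let $U_s=V^shV^{m-s}\subset V^{2m}$.
Then $U_s\cap U_{s'}=\{0\}$ for $0\le s<s'<m$, and $h^2$ is not a sum of
commutators.
\end{lemma}

\begin{proof}
With $j=s'-s$, we have $U_s\cap U_{s'}=V^s(hV^j\cap V^jh)V^{m-s'}$. An
equation $hu'=uh$ with nonzero $u,u'\in V^j$ would give $h=uv=vu'$ for some
$v$, so the intersection is trivial. By Theorem \ref{thm:ger},
\[
 U_0\cap(U_1+\dots+U_{m-1})=\{0\}.
\]
Since $R^s(h^2)\in U_s$ for $0\le s<m$, it follows that
$\sum_{s<m}R^s(h^2)\ne0$. The sum in \eqref{eq:cyc} for $q=h^2$ is twice this
one.
\end{proof}

%--------------------------

\section{Walks and the Hessian}\label{sec:hess}
Identify $h\in V^m$ with the $m$-linear form on $\C^g$ having the same
coefficients. A tuple $Z\in M_n^g$ is a directed graph on $n$ vertices, the
edge from $i$ to $j$ being labeled by the vector
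$(Z_1(i,j),\dots,Z_g(i,j))$. The $(i,j)$ entry of $h(Z)$ is the sum, over the
walks of length $m$ from $i$ to $j$, of the value of $h$ on the successive
labels.

\begin{lemma}\label{lem:walk}
Let $H\in M_n^g$ consist of a single labeled edge. The derivative of
$\frac1k\tr h^k$ at $Z$ in the direction $H$ is obtained as follows. For each
walk of length $km-1$ in $Z$ from the head of $H$ to its tail, close the walk
with $H$. For each of the $m$ ways of cutting the closed walk into $k$ blocks
of $m$ consecutive edges, multiply the values of $h$ on the blocks. Add all
these products.
\end{lemma}

\begin{proof}
Expand the derivative, which is $\tr\big(h(Z)^{k-1}h'(Z)[H]\big)$.
\end{proof}

Now let $p$ be any free polynomial and consider tuples
\[
 Z(B,C)=\begin{pmatrix}X&B\\ C&Y\end{pmatrix}.
\]
Let $F$ be either the trace of a free polynomial or the holomorphic branch of
a simple eigenvalue of $p(X\oplus Y)$. Similarity invariance shows that
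$F(Z(\tau B,\tau^{-1}C))$ does not depend on $\tau$. Hence each term of the
Taylor series of $F(Z(B,C))$ has the same degree in $B$ as in $C$. The
bilinear term, written $F''[B,C]$, is the \df{Hessian} of $F$ at the direct
sum. On block triangular tuples $F$ depends only on the diagonal blocks.
Therefore
\begin{equation}\label{eq:tri}
 F'\big(Z(B,0)\big)\begin{bmatrix}H&0\\ C&K\end{bmatrix}
 =F'(X\oplus Y)[H\oplus K]+F''[B,C],
\end{equation}
and likewise with the roles of $B$ and $C$ exchanged. In this way Hessians at
$X\oplus Y$ contribute to the rank of a Jacobian.

For eigenvalues there is an explicit formula. Let $p_{12}[B]$ and $p_{21}[C]$
be the linear parts of the off-diagonal blocks of $p(Z(B,C))$, and let
$p_{11}[B,C]$ be the bilinear part of the upper left block. Suppose $\lambda$
is a simple eigenvalue of $p(X)$, with spectral projection $E$, and is not an
eigenvalue of $p(Y)$. Take the Schur complement of the lower right block of
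$t-p(Z(B,C))$ and apply first order perturbation theory to it. The result is
\begin{equation}\label{eq:schur}
 \lambda''[B,C]=\tr\Big(E\big(p_{11}[B,C]
 +p_{12}[B]\,(\lambda-p(Y))^{-1}\,p_{21}[C]\big)\Big).
\end{equation}

%--------------------------

\section{The cycles}\label{sec:cycles}
In this section and the next, $h\in V^m$ is unbordered and
\[
 \ell=7m-1 .
\]
Given a sequence $a=(a_i)_{i\in\Z}$ in $\C^g$, regard $a_i$ as the label of an
edge from $i-1$ to $i$, and put
\[
 w_i=h(a_{i+1},\dots,a_{i+m}).
\]
Vectors $\theta\in\C^{\Z/m}$ are viewed as $m$-periodic sequences. For
$r\in\Z$ and $s\in\Z/m$, let $P^r_s$ be the product of those $w_i$, with
$i\equiv s \pmod m$, which involve at least one of $a_{r+1},\dots,a_{r+m}$.

\begin{lemma}\label{lem:T}
There is a shift invariant subspace $\cT\subset\C^{\Z/m}$ such that
\begin{enumerate}[(i)]
\item the $m$ coordinate functions are distinct on $\cT$;
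\item for each $r$, the partial derivatives of $(\log P^r_s)_s$ with respect
to the entries of $a_{r+1},\dots,a_{r+m}$ lie in $\cT$, and they span $\cT$ at
a generic $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the entries of the $a_i$ as indeterminates, generating a field
$\mathbb K$. The label $a_j$ occurs in $w_{j-m},\dots,w_{j-1}$, and these
indices represent $\Z/m$. Let $T_j\subset\mathbb K^{\Z/m}$ be the span of the
$g$ partial derivatives of $(\log w_i)_{j-m\le i<j}$ with respect to the
entries of $a_j$. It is nonzero. Let
\[
 T(r,k)=T_{r+1}+\dots+T_{r+k}.
\]
The dimension of $T(r,k)$ does not depend on $r$ and is at most $m$. So for
some $1\le k\le m$ it is the same for $k$ and $k+1$, and then
\[
 T(r,k)=T(r,k+1)=T(r+1,k)
\]
for every $r$. Thus all the spaces $T(r,k)$ and $T(r,m)$ coincide. The entries
of the reduced echelon basis of this common space depend only on labels within
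a bounded distance of $r$, for every $r$. They are therefore constants. Let
$\cT$ be the complex span of this basis. Then (ii) holds, and shifting the
indeterminates shows that $\cT$ is shift invariant.

Suppose the coordinates $s$ and $s'$ agree on $\cT$, where $0\le s<s'<m$. Let
$P$ be the product of the $w_i$, with $i\equiv s$, which involve one of
$a_1,\dots,a_{2m}$, and define $P'$ in the same way from $s'$. Then $P/P'$
does not depend on $a_1,\dots,a_{2m}$. Giving the other labels generic values
turns $P$ and $P'$ into proportional nonzero multilinear forms in
$a_1,\dots,a_{2m}$. The first has the factor $w_s$ and so lies in $U_s$. The
second lies in $U_{s'}$. This contradicts Lemma \ref{lem:square}.
\end{proof}

An $\ell$-periodic sequence $a$ labels a directed cycle with vertex set
$\Z/\ell$, and thus defines a tuple $X(a)\in M_\ell^g$. Since $\ell$ and $m$
are relatively prime,
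\begin{equation}\label{eq:power}
 h(X(a))^\ell=\Pi(a)I,\qquad \Pi(a)=w_1w_2\cdots w_\ell .
\end{equation}
A \df{gauge} for $a$ is an $\ell$-periodic sequence of nonzero numbers $z_i$
with $z_{i+m}=w_iz_i$. A gauge exists if and only if $\Pi(a)=1$, which can be
arranged for generic $a$ by rescaling. Given a gauge, the product of the
values of $h$ on consecutive blocks running from vertex $i$ to vertex $j$ is
$z_j/z_i$, however many times the cycle is traversed.

The next lemma allows the gauge to be varied independently at several places
without changing the labels there.

\begin{lemma}\label{lem:twist}
Let $I_0,\dots,I_N$ be intervals of $m$ consecutive integers, with
$I_N=I_0+\ell$ and
\[
 \min I_{j+1}-\max I_j\ge m \qquad (0\le j<N).
\]
Let $a$ be a generic $\ell$-periodic sequence, rescaled to have a gauge $z$.
For all sufficiently small $\theta^0,\dots,\theta^{N-1}\in\cT$ there is an
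$\ell$-periodic sequence $\tilde a$, agreeing with $a$ on each edge having
both ends in one $I_j$, with a gauge $\tilde z$ satisfying
\[
 \tilde z_i=\exp(\theta^j_i)\,z_i\qquad (i\in I_j,\ 0\le j<N).
\]
\end{lemma}

\begin{proof}
Put $\theta^N_i=\theta^0_{i-\ell}$, so that $\theta^N\in\cT$. Fix $j<N$ and
let $r=\max I_j$. The products $P^r_s$ involve only $3m-2\le\ell$ consecutive
labels, so Lemma \ref{lem:T}(ii) applies to $a$. By the implicit function
theorem, a small change in $a_{r+1},\dots,a_{r+m}$ multiplies $P^r_s$ by
$\exp(\theta^{j+1}_s-\theta^j_s)$ for every $s$. This change affects $w_i$
only if $\min I_j\le i<\min I_{j+1}$. Hence the changes for the different $j$
can be made simultaneously and extended periodically.

Define $\tilde z$ on $I_0$ by the stated formula and extend it by
$\tilde z_{i+m}=\tilde w_i\tilde z_i$. The formula then holds successively on
$I_1,\dots,I_N$. On $I_N$ it says that $\tilde z_{i+\ell}=\tilde z_i$ for
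$i\in I_0$, and so $\tilde z$ is $\ell$-periodic.
\end{proof}

%--------------------------

\section{Direct Sums and Algebraic Independence}\label{sec:indep}
Write $\pi_k=\frac1k\tr h^k$. The following proposition supplies the missing
base case for the induction in Lemma \ref{lem:defect}(iv).

\begin{proposition}\label{prop:indep}
Let $q$ be homogeneous, with $1\le\deg q\le m$, and suppose $q$ is not a sum
of commutators. Then the functions
\begin{equation}\label{eq:list}
 \tr q,\ \pi_2,\ \pi_3,\ \dots,\ \pi_{2\ell}
\end{equation}
are algebraically independent on $M_{2\ell}^g$.
\end{proposition}

\begin{proof}
Let $X=X(a)$ and $Y=X(b)$ be two cycles. Let $B$ be one edge, labeled $\beta$,
from vertex $0$ of $X$ to vertex $0$ of $Y$. We show that the Jacobian of
\eqref{eq:list} at $Z(B,0)$ has rank $2\ell$ for generic $(a,b,\beta)$.

The directions used are single edges, labeled by a generic vector $\gamma$, of
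two kinds. A \emph{chord} runs from vertex $0$ to vertex $u$ of the same
cycle. A \emph{return} runs from vertex $v$ of $Y$ to vertex $u$ of $X$; by
\eqref{eq:tri} it computes a Hessian at $X\oplus Y$. A closed walk using the
new edge exactly once has length congruent modulo $\ell$ to
\[
 e=1-u \quad\text{(chord)},\qquad e=v-u+2\quad\text{(return)}.
\]
Such a direction affects only the functions whose degree is congruent to $e$.
The Jacobian, restricted to these directions, is therefore block diagonal with
one block for each class $e\in\Z/\ell$. Since full rank is an open condition,
it is enough to show that each block has full row rank for some $(a,b,\beta)$.

Fix $e$ and let $k\in\{1,\dots,\ell\}$ satisfy $km\equiv e\pmod\ell$. The rows
of the block belong to $\pi_{k+\ell}$, to $\pi_k$ if $k\ne1$, and to $\tr q$
if $e\equiv\deg q$.

\smallskip
\emph{Case 1: $e=0$, or $e=2m$, or $3m-1\le e\le\ell+1-m$.}
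Here $\tr q$ does not occur. Let $G(a)$ be the derivative of $\pi_k$ along the
chord of class $e$ in $X$. By \eqref{eq:power}, the derivative of
$\pi_{k+\ell}$ along this chord is $\Pi(a)G(a)$. The chords in $X$ and $Y$
thus give the minor
\[
 G(a)G(b)\big(\Pi(b)-\Pi(a)\big),
\]
and it suffices to show that $G\not\equiv0$.

If $e=0$, then $G$ is the derivative of $\Pi$ with respect to $a_1$ in the
direction $\gamma$, which is not zero. If $e=2m$, then $k=2$. By Lemma
\ref{lem:walk}, $G$ is the multilinear form $\sum_{s<m}R^s(h^2)$ evaluated at
independent labels, and Lemma \ref{lem:square} applies.

Otherwise $u=\ell+1-e$ satisfies $m\le u\le\ell-3m+2$. If $a$ has a gauge $z$,
Lemma \ref{lem:walk} gives
\[
 G(a)=\sum_{s=0}^{m-1}\frac{z_{-s}}{z_{u+m-1-s}}\;
 h(a_{1-s},\dots,a_0,\gamma,a_{u+1},\dots,a_{u+m-1-s}).
\]
For generic labels no term is zero. Apply Lemma \ref{lem:twist} with
$I_0=[1-m,0]$, $I_1=[u,u+m-1]$ and $\theta^1=0$. The term indexed by $s$ is
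multiplied by $\exp(\theta^0_{-s})$. By Lemma \ref{lem:T}(i), these
exponentials are linearly independent on each neighborhood of $0$ in $\cT$.
Hence $G\not\equiv0$.

\smallskip
\emph{Case 2: $2-m\le e\le3m-2$ and $e\ne0,2m$.}
These are all the remaining classes. Either $e=m$, or $m$ does not divide $e$.
Use the two returns with
\[
 u\in\{2m,4m\},\qquad v=u+e-2 .
\]
Note that $m\le v<\ell$. A closed walk using such a return once consists of
the return, $(j+1)\ell-u$ edges of $X$, the edge $B$, and $v+j'\ell$ edges of
$Y$, where $j,j'\ge0$. Its length is
\[
 e+(j+j'+1)\ell>m .
\]
So the derivative of $\tr q$ along both returns is zero. On the other hand, if
$e=\deg q$, the derivative of $\tr q$ along a chord of class $e$ is the sum in
\eqref{eq:cyc} evaluated at independent labels, and is not zero. It therefore
suffices to show that the two returns give full rank on the rows belonging to
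the $\pi$'s.

Write $km=e+\nu\ell$. If $e=m$, then $k=1$ and $\nu=0$. Otherwise
$0\le\nu\le m$ and $m$ does not divide $\nu$, so $0<\nu<m$. The walks
contributing to $\pi_k$ are indexed by $0\le j<\nu$, and those contributing to
$\pi_{k+\ell}$ by $0\le j<\nu+m$.

Let $a$ and $b$ be generic, rescaled to have gauges $z$ and $\zeta$. Cut one
of these walks into blocks. The parts in $X$ and in $Y$ each have at least $m$
edges, so no block contains both $B$ and the return. Let $s$ be the number of
edges preceding $B$ in its block, and $s'$ the number following the return in
its block. As $\ell\equiv-1$ and $u\equiv0\pmod m$, the cuttings correspond to
the pairs $0\le s,s'<m$ with
\[
 s+s'\equiv-(j+1)\pmod m .
\]
The product of the values of $h$ on the blocks is $\sigma_s\tau^u_{s'}$, where
\begin{align*}
 \sigma_s&=\frac{z_{-s}}{\zeta_{m-1-s}}\;
   h(a_{1-s},\dots,a_0,\beta,b_1,\dots,b_{m-1-s}),\\
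 \tau^u_{s'}&=\frac{\zeta_{v-m+1+s'}}{z_{u+s'}}\;
   h(b_{v-m+2+s'},\dots,b_v,\gamma,a_{u+1},\dots,a_{u+s'}).
\end{align*}
None of these numbers is zero. Let $\iota$ be the indicator function of
$\{-1,\dots,-\nu\}\subset\Z/m$, and let $C_u$ be the return ending at $u$. By
Lemma \ref{lem:walk},
\begin{align*}
 \pi_k''[B,C_u]&=\sum_{s,s'}\iota(s+s')\,\sigma_s\tau^u_{s'},\\
 \pi_{k+\ell}''[B,C_u]&=\sum_{s,s'}\big(\iota(s+s')+1\big)\,\sigma_s\tau^u_{s'}.
\end{align*}

Now apply Lemma \ref{lem:twist} to $a$ with
\[
 I_0=[1-m,0],\qquad I_1=[2m,3m-1],\qquad I_2=[4m,5m-1].
\]
This is permitted, as $I_0+\ell=[6m,7m-1]$. The numbers $\sigma_s$,
$\tau^{2m}_{s'}$ and $\tau^{4m}_{s''}$ are multiplied by
$\exp(\theta^0_{-s})$, $\exp(-\theta^1_{s'})$ and $\exp(-\theta^2_{s''})$
respectively. By Lemma \ref{lem:T}(i), the $m^3$ products
$\sigma_s\tau^{2m}_{s'}\tau^{4m}_{s''}$ become linearly independent
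holomorphic functions near the origin of $\cT^3$.

If $e=m$, the only row to consider has the entry
$(\sum\sigma_s)(\sum\tau^{2m}_{s'})$, which is not identically zero. If
$0<\nu<m$, the $2\times2$ minor is
\[
 \Big(\sum_s\sigma_s\Big)
 \sum_{s,s',s''}\big(\iota(s+s')-\iota(s+s'')\big)\,
 \sigma_s\tau^{2m}_{s'}\tau^{4m}_{s''}.
\]
Since $\iota$ is not constant, neither factor vanishes identically.
\end{proof}

\begin{proposition}\label{prop:eff}
Suppose $p$ has degree $d\ge1$, write its leading form as in \eqref{eq:root},
and let $n\ge14d$. Then $\cW_h(n)$ contains every monic polynomial of degree
$n$ whose roots add to zero, some value of $p$ has $n$ distinct eigenvalues,
and $\delta_p(n)\le1$. Moreover, $\delta_p(n)=0$ if either
\begin{enumerate}[(i)]
\item $h$ is not a sum of commutators; or
\item $k=1$ and $p-p(0)$ is not a sum of commutators.
\end{enumerate}
\end{proposition}

\begin{proof}
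Here $m=d/k$, so $n\ge2\ell$. Proposition \ref{prop:indep} with $q=x_1$ gives
$\delta_h(2\ell)\le1$. If $h$ is not a sum of commutators, the choice $q=h$
gives $\delta_h(2\ell)=0$. By Lemma \ref{lem:defect}(iv), both statements
persist in size $n$. If $h$ is a sum of commutators, $\cW_h(n)$ lies in the
hyperplane of polynomials whose roots add to zero and hence equals it. This
proves the first assertion.

As $n\ge3$, the $k$-th powers of $n$ generic numbers with sum zero are
distinct. The next two assertions, and (i), now follow from Lemma
\ref{lem:defect}(i) and (iii).

For (ii), let $q$ be the homogeneous part of $p-p(0)$ of highest degree which
is not a sum of commutators. On $M_{2\ell}^g$, the leading forms of
$\tr p,\dots,\tr p^{2\ell}$ are nonzero multiples of the functions
\eqref{eq:list}. A nonzero Jacobian minor of the leading forms is the leading
form of the corresponding minor of the functions themselves. Hence
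$\delta_p(2\ell)=0$, and Lemma \ref{lem:defect}(iv) finishes the proof.
\end{proof}

%--------------------------

\section{The lower order terms}\label{sec:lower}
When the leading form is a proper power of a sum of commutators, the answer
depends on the lower order terms. Call a nonconstant $f\in\Cx$
\df{composite} if $f=\varphi(f_1)$ for some $f_1\in\Cx$ and some
$\varphi\in\C[t]$ of degree at least two. Two known results are needed.
\begin{enumerate}[(A)]
\item If $f$ is nonconstant and not composite, then $f-\lambda$ is irreducible
in $\Cx$ for all but finitely many $\lambda\in\C$. This is Vol\v{c}i\v{c}'s
free Bertini theorem \cite{Vo}.
\item If $f$ is irreducible in $\Cx$, then $\det f$ is an irreducible
polynomial on $M_n^g$ for all sufficiently large $n$
\cite[Theorem 2.9]{HKV}.
\end{enumerate}

\begin{proposition}\label{prop:lower}
Suppose $p$ has degree $d\ge1$, is not composite, and has $\delta_p(n)=1$ for
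all $n\ge14d$. If its leading form is written as in \eqref{eq:root}, then
$k=1$.
\end{proposition}

\begin{proof}
Let $\chi(X,t)=\det(t-p(X))$. By (A), (B) and the uncountability of $\C$,
there are an $n\ge14d$ and an infinite set $\Lambda\subset\C$ such that
$\chi(\cdot,\lambda)$ is irreducible on $M_n^g$ for each $\lambda\in\Lambda$.
Let $\cH_\lambda$ be its zero set. The polynomial $\chi$ is itself
irreducible. Indeed, in a proper factorization one factor would be independent
of $X$ for infinitely many values of $t$, hence for all $t$. Then $p(X)$ would
have a constant eigenvalue, contrary to \eqref{eq:amitsur}.

\smallskip
\emph{The relation.}
For generic $X$ the eigenvalues $\lambda_1,\dots,\lambda_n$ of $p(X)$ are
distinct, and their differentials satisfy exactly one linear relation, up to a
scalar. Solving for the relation among the differentials of the $\tr p^j$
shows that it can be written
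\begin{equation}\label{eq:rel}
 \sum_i c(X,\lambda_i)\,d\lambda_i=0,
\end{equation}
where $c(X,t)$ is nonzero, rational in $X$, and polynomial in $t$ of degree
less than $n$. Since $\chi$ is irreducible, no coefficient $c(X,\lambda_i)$
vanishes at a generic $X$. Let $\cO$ be a dense open set on which $c$ is
regular and all of these properties hold. As $n\ge3$, any two of the
$d\lambda_i$ are linearly independent on $\cO$. The complement of $\cO$
contains only finitely many irreducible hypersurfaces, so $\cH_\lambda$ meets
$\cO$ for all but finitely many $\lambda\in\Lambda$.

If $X,Y\in\cO$, and the eigenvalues $\lambda_i$ of $p(X)$ differ from the
eigenvalues $\mu_j$ of $p(Y)$, form the Hessians at $X\oplus Y$
\[
 Q_1=\sum_i c(X,\lambda_i)\lambda_i'',\qquad
 Q_2=\sum_j c(Y,\mu_j)\mu_j''.
\]
They are bilinear forms in $(B,C)$. By \eqref{eq:schur} and symmetry in the
eigenvalues, they depend rationally on $(X,Y)$.

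\smallskip
\emph{The poles of the Hessians.}
Fix $\lambda\in\Lambda$ such that $\cH_\lambda$ meets $\cO$. For
$X_0,Y_0\in\cH_\lambda\cap\cO$, let $E$ and $E'$ be the spectral projections
of $p(X_0)$ and $p(Y_0)$ at $\lambda$, and put
\[
 S[B,C]=\tr\big(E\,p_{12}[B]\,E'\,p_{21}[C]\big).
\]
We claim that, for a generic such pair, $S\ne0$ and $\lambda$ is the only
common eigenvalue. Both conditions are open and
$\cH_\lambda\times\cH_\lambda$ is irreducible, so one pair is enough. Say
$\lambda=\lambda_1(X_0)$. If $Y_0=X_0$, then
$S[B,C]=d\lambda_1[B]\,d\lambda_1[C]$, which is not zero. No other eigenvalue
is constant on $\cH_\lambda$ near $X_0$, because its differential is
independent of $d\lambda_1$. A small motion of $Y_0$ in $\cH_\lambda$ now
proves the claim.

Let $(X,Y)$ approach such a pair, with $\lambda_1$ and $\mu_1$ tending to
$\lambda$. By \eqref{eq:schur},
\begin{equation}\label{eq:pole}
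 (\lambda_1-\mu_1)Q_1\to c(X_0,\lambda)S,\qquad
 (\lambda_1-\mu_1)Q_2\to-c(Y_0,\lambda)S .
\end{equation}
In particular $Q_1$ and $Q_2$ are nonzero for generic $(X,Y)$.

\smallskip
\emph{Two summands.}
Consider the differential of the $2n$ eigenvalues of $p$ at $Z(B,0)$. The
image of the block diagonal directions has codimension two, and the relations
\eqref{eq:rel} for $X$ and $Y$ identify the quotient with $\C^2$. By
\eqref{eq:tri}, the direction $C$ has image $(Q_1[B,C],Q_2[B,C])$ in this
quotient. Since $\delta_p(2n)=1$, the differential is not onto. So $Q_1/Q_2$
does not depend on $C$. Using $Z(0,C)$ shows that it does not depend on $B$.
Thus
\[
 Q_1=-\kappa(X,Y)\,Q_2
\]
for a nonzero rational function $\kappa$.

\smallskip
\emph{Three summands.}
Take generic $X_1,X_2,X_3$ and let $\kappa_{ij}=\kappa(X_i,X_j)$. Form the
block upper triangular tuple with these diagonal blocks and with blocks
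$\epsilon B_{ij}$ above the diagonal, the $B_{ij}$ being generic. Modulo the
image of the block diagonal directions, the differential of the $3n$
eigenvalues takes values in $\C^3$. By invariance under block scalar
similarities, the only quadratic terms in the off-diagonal blocks pair the
$(i,j)$ block with the $(j,i)$ block. Hence suitable directions in the three
lower blocks have images which, divided by $\epsilon$, converge as
$\epsilon\to0$ to
\[
 (-\kappa_{12},1,0),\qquad(0,-\kappa_{23},1),\qquad(-\kappa_{13},0,1).
\]
Since $\delta_p(3n)=1$, these vectors are dependent; that is,
$\kappa_{12}\kappa_{23}=\kappa_{13}$. Fix a generic $X_3$, replace $c(X,t)$ by
$c(X,t)/\kappa(X,X_3)$, and shrink $\cO$ accordingly. Then $Q_1=-Q_2$
identically.

\smallskip
\emph{The coefficients depend only on the eigenvalue.}
It now follows from \eqref{eq:pole} that $c(\cdot,\lambda)$ is constant on
$\cH_\lambda\cap\cO$ for infinitely many $\lambda$. Consider the map
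$(X,\lambda)\mapsto(\lambda,c(X,\lambda))$ on the irreducible variety
$\{\chi=0,\ X\in\cO\}$. Its image is constructible and has exactly one point
over infinitely many $\lambda$. The closure of the image is therefore an
irreducible curve of degree one over the $\lambda$-axis. So there is a nonzero
$\psi\in\C(t)$ such that
\begin{equation}\label{eq:psi}
 \sum_i\psi(\lambda_i)\,d\lambda_i=0
\end{equation}
wherever the eigenvalues are distinct and avoid the poles of $\psi$.

At infinity, $\psi(t)$ is asymptotic to a nonzero multiple of $t^j$ for some
$j\in\Z$. Let $X$ be generic and let $\eta_1,\dots,\eta_n$ be the eigenvalues
of $h(X)$. The $\eta_i^k$ are distinct and nonzero. As $\tau\to0$, the
functions $\tau^d\lambda_i(X/\tau)$, suitably numbered, converge locally
uniformly to the $\eta_i^k$. Passing to the limit in \eqref{eq:psi} gives
\[
 \sum_i\eta_i^{k(j+1)-1}\,d\eta_i=0 .
\]
By Proposition \ref{prop:eff}, the only possible relation among the $d\eta_i$
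at a generic $X$ is $\sum d\eta_i=0$. Hence the powers $\eta_i^{k(j+1)-1}$ are
all equal. By the same proposition, $\eta_1/\eta_2$ is not constant. Therefore
$k(j+1)=1$, and $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge14d$. By Proposition \ref{prop:eff} and Lemma \ref{lem:defect}(ii),
the closure of $\cR_p(n)$ has codimension $\delta_p(n)\le1$. This is the last
assertion of the theorem. Applied to the polynomial $q$ in \eqref{eq:exc}, it
shows that $\cR_q(n)$ is dense in $\sln$, and (i) follows.

Suppose $p$ is not exceptional. Then $p-p(0)$ is not a sum of commutators.
Also, in \eqref{eq:root}, $uv$ is a sum of commutators if and only if $h$ is.
So Proposition \ref{prop:eff} gives $\delta_p(n)=0$ in the cases for which the
bound $14d$ is claimed.

In general, write $p=\varphi(f)$ with $f$ of least possible degree. Then $f$
is not composite, and $f-f(0)$ is not a sum of commutators. If $\delta_f(n)$
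were $1$ for all $n\ge14\deg f$, then Proposition \ref{prop:lower} would give
$k=1$ for $f$, and Proposition \ref{prop:eff}(ii) would give $\delta_f(n)=0$.
Hence $\delta_f(n)=0$ for some $n\ge14\deg f$. By Lemma \ref{lem:defect}(i)
and (iv), $\delta_p$ vanishes in that size and in all larger ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
A multilinear polynomial is not a proper power, as one sees from its
lexicographically greatest word. So it is exceptional only if it is a sum of
commutators, and (i) follows from Theorem \ref{thm:main}.

If a Lie polynomial has a nonzero linear term, then its differential at
$0\in\sln^g$ maps onto $\sln$. Otherwise it is a sum of commutators whose
values do not change when scalars are added to the variables. Then
$p(\sln^g)=\cR_p(n)$, which is dense in $\sln$. This proves (ii).

In (iii) and (iv), the range contains a dense open subset $\Omega$ of $\sln$
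or of $M_n$ respectively. For $A$ in that space, $\Omega$ meets $A-\Omega$. In
(iv) we may take $\Omega$ to consist of invertible matrices, and then $\Omega$
meets $A\Omega^{-1}$ for every invertible $A$.
\end{proof}

\end{document}
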